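\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\wAss}{\widetilde{Ass}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sK}{sK}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\depth}{depth}
\renewcommand{\phi}{\varphi}

\title[Flatness and base change for strong Krull primes]{Sharp flatness and base change theorems for strong Krull primes}
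\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Epstein and Shapiro characterized flat modules by their effect on strong Krull primes, among modules that become flat over the total quotient ring. They also proved one containment of a flat base change formula, with equality in some special cases. We determine the exact scope of both results. The hypothesis in the flatness criterion can be dropped if and only if the ring is reduced, and in general it is needed only at the strong Krull primes of the nilradical. The base change formula holds for all algebras and modules if and only if each localization of the base ring at a prime is perfect modulo a finitely generated proper ideal. In particular, it holds over every Noetherian ring. The same condition characterizes additivity of depth along flat base change. Over an arbitrary ring, we prove the formula for flat weak content algebras, and we show that the faithfully flat ones are semicontent.
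\end{abstract}

\maketitle

\section{Introduction}

Over a Noetherian ring, associated primes and flat modules are linked in two ways. The associated primes of a tensor product with a flat module can be computed fiber by fiber \cite[Theorem 23.2]{Mats}, and flatness can be recognized from the effect of a module on associated primes \cite{EY}. Over a general commutative ring, a nonzero module need not have any associated primes. Epstein and Shapiro \cite{ES14} made the case that the set $\sK_R L$ of \emph{strong Krull primes} is the right substitute, and they proved a version of each theorem. Both versions carry extra hypotheses. Our aim is to decide when these can be removed.

Call an $R$-module $M$ \emph{tame} if $\sK_R(L\otimes_R M)\subseteq \sK_R L$ for every $R$-module $L$. By \cite[Theorem 3.3]{ES14}, $M$ is flat if and only if it is tame, provided that $M\otimes_R Q$ is flat over the total quotient ring $Q$. When $R=Q$, this proviso is the same as the conclusion. We show that it suffices to assume flatness at the strong Krull primes of the nilradical, and we give two further criteria that involve no localization (see Theorem~\ref{thm:flat}). Our set of primes is optimal over coherent rings (see Theorem~\ref{thm:test}). Moreover, tameness alone characterizes flatness precisely when $R$ is reduced (see Corollary~\ref{cor:reduced}).

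Next, let $\phi\colon R\to S$ be a ring map, $L$ an $R$-module, and $M$ an $R$-flat $S$-module. Epstein and Shapiro asked when
\begin{equation}\label{eq:bc}
\sK_S(L\otimes_R M)=\bigcup_{\p\in\sK_R L}\sK_S(M/\p M).
\end{equation}
They proved ``$\supseteq$'' in general and showed that it may be strict. They obtained equality when $R$ is Noetherian and, in addition, either $L$ is finitely generated or $\phi$ satisfies INC \cite[Theorems 4.1, 4.6 and 4.7]{ES14}. We prove that \eqref{eq:bc} holds for all $\phi$, $L$ and $M$ if and only if every prime $\p$ of $R$ contains a finitely generated ideal $I$ such that $R_\p/IR_\p$ is perfect in the sense of Bass (see Corollary~\ref{cor:bc}). This covers all Noetherian rings, with no condition on $L$ or $\phi$, and many non-Noetherian ones. The result holds one prime at a time, and it is the depth zero case of a formula for depth that is valid under exactly the same condition (see Theorem~\ref{thm:bc}).

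For arbitrary $R$ and $M=S$, equality in \eqref{eq:bc} was known when $S$ is a polynomial ring in one variable \cite[Theorem 2.5]{IR}, and when $S$ is a content algebra and $L$ is cyclic \cite[Theorem 4.12]{ES14}. We prove it for all flat weak content algebras and all $L$ (see Theorem~\ref{thm:content}). The proof shows that a faithfully flat weak content algebra is semicontent (see Corollary~\ref{cor:semi}). This was shown for Noetherian $R$ in \cite{ES19}, and the general case is recorded as open there and in \cite{Ep}.

The paper is organized as follows. In \S\ref{sec:basics} we collect the facts we need and introduce the finiteness condition on primes. The flatness criteria are in \S\ref{sec:flat}, the base change theorem is in \S\ref{sec:bc}, and weak content algebras are treated in \S\ref{sec:content}. The examples in \S\ref{sec:ex} mark the limits of these results.

\section{Basics}\label{sec:basics}

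All rings are commutative with identity, and local rings need not be Noetherian. An unadorned $\otimes$ or $\sK$ is taken over $R$.

\begin{defn}
Let $L$ be an $R$-module and $\p\in\Spec R$. Then $\p$ is a \emph{strong Krull prime} of $L$, written $\p\in\sK L$, if each finitely generated ideal $I\subseteq\p$ satisfies $I\subseteq\ann z\subseteq\p$ for some $z\in L$. It is \emph{weakly associated} to $L$, written $\p\in\wAss L$, if it is minimal over $\ann z$ for some $z\in L$.
\end{defn}

The following properties may be found in \cite[\S2, Theorems 3.3 and 4.1, Proposition 4.4 and Lemma 4.5]{ES14}; several go back to Iroz and Rush \cite{IR}.

\begin{prop}\label{pr:known}
Let $\phi\colon R\to S$ be a ring map and $L$ an $R$-module.
\begin{enumerate}
\item\label{k:nonzero} We have $\wAss L\subseteq\sK L$, and both sets are nonempty if $L\neq0$.
\item\label{k:exact} If $U$ is a submodule of $L$, then $\sK U\subseteq\sK L\subseteq\sK U\cup\sK(L/U)$.
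\item\label{k:local} We have $\p\in\sK L$ if and only if $\p R_\p\in\sK_{R_\p}L_\p$. Equivalently, $(0:_{L_\p}I)\neq0$ for every finitely generated ideal $I\subseteq\p$.
\item\label{k:contract} If $U$ is an $S$-module and $P\in\sK_S U$, then $\phi^{-1}(P)\in\sK_R U$.
\item\label{k:flat} If $M$ is a flat $R$-module, then $\sK(L\otimes M)\subseteq\sK L$, with equality if $M$ is faithfully flat. Also, $\sK(M/\q M)\subseteq\{\q\}$ for every prime $\q$.
\item\label{k:oneway} If $M$ is an $R$-flat $S$-module, then ``$\supseteq$'' holds in \eqref{eq:bc}.
\end{enumerate}
\end{prop}

The next lemma is a special case of a theorem of McDowell (see \cite[Theorem 5.2]{ES14}).

\begin{lemma}\label{lem:colon}
If $I$ is a finitely generated ideal, then $\sK(0:_L I)=\sK L\cap V(I)$. In particular, $(0:_L I)=0$ if and only if no strong Krull prime of $L$ contains $I$.
\end{lemma}

\begin{proof}
The containment ``$\subseteq$'' is clear. Let $\p\in\sK L\cap V(I)$ and let $I'\subseteq\p$ be finitely generated. There is $z\in L$ with $I+I'\subseteq\ann z\subseteq\p$, and this $z$ lies in $(0:_L I)$.
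\end{proof}

Recall that an ideal is \emph{T-nilpotent} if for every sequence $a_1,a_2,\dots$ of its elements, some product $a_1\cdots a_n$ is zero. A local ring is perfect if and only if its maximal ideal is T-nilpotent \cite[Theorem P]{Bass}.

\begin{defn}
A prime $\p$ of $R$ is \emph{T-finite} if there is a finitely generated ideal $I\subseteq\p$ such that the maximal ideal of $R_\p/IR_\p$ is T-nilpotent. The ring $R$ is \emph{T-finite} if all of its primes are.
\end{defn}

\begin{example}\label{ex:Tfinite}
If $\p R_\p$ is finitely generated, then $\p$ is T-finite. Thus Noetherian rings are T-finite. The converse of the first statement is false. For an infinite field extension $K/k$, the local domain $R=k+tK[\![t]\!]$ has only the primes $0$ and $\m=tK[\![t]\!]$. Here $\m$ is not finitely generated, but $\m^2\subseteq tR$, so $R$ is T-finite.

A Pr\"ufer domain is T-finite if and only if every $\p R_\p$ is principal. Indeed, let $(V,\m)$ be a valuation domain with $\m$ not principal, and let $x\in\m$. Choose $y_0\in\m\setminus xV$ and, recursively, $y_n\in\m\setminus y_{n-1}V$. Then $a_n=y_{n-1}/y_n$ lies in $\m$, and $a_1\cdots a_n$ divides $y_0$, so it is never in $xV$.
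\end{example}

We use T-nilpotence through the following observation of Bass.

\begin{lemma}\label{lem:socle}
Let $(R,\m,k)$ be local, with $\m/I$ T-nilpotent in $R/I$. Then every nonzero module $T$ killed by $I$ contains a copy of $k$. Hence $T$ is the union of a continuous well-ordered chain of submodules, starting at $0$, whose successive quotients are isomorphic to $k$.
\end{lemma}

\begin{proof}
Let $0\neq z\in T$. If no nonzero element of $T$ were killed by $\m$, we could choose $a_1,a_2,\ldots\in\m$ successively with $a_1\cdots a_nz\neq0$ for all $n$. But some $a_1\cdots a_n$ lies in $I$. The chain is obtained by applying the first statement to quotients of $T$ and using transfinite recursion.
\end{proof}

\begin{rmk}\label{rmk:weak}
If $\p\in\sK L$ is T-finite, then $\p\in\wAss L$. For with $I$ as in the definition, the nonzero module $(0:_{L_\p}I)$ contains an element $z/1$ with annihilator $\p R_\p$, and $\p$ is then minimal over $\ann z$.
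\end{rmk}

\section{Flatness criteria}\label{sec:flat}

We start from the following result, which generalizes the Noetherian criterion of Epstein and Yao \cite[Theorem 2.2]{EY}.

\begin{thm}[{\cite[part of Theorem 3.3]{ES14}}]\label{thm:ES}
Let $Q$ be the total quotient ring of $R$, and let $M$ be an $R$-module such that $M\otimes Q$ is flat over $Q$. Then $M$ is flat if and only if it is tame, and $M$ is faithfully flat if and only if $\sK(L\otimes M)=\sK L$ for all $L$.
\end{thm}

It is convenient to restate tameness without reference to primes.

\begin{lemma}\label{lem:tame}
An $R$-module $M$ is tame if and only if, for every finitely generated ideal $I$ and every module $L$ with $(0:_LI)=0$, we have $(0:_{L\otimes M}I)=0$.
\end{lemma}

\begin{proof}
Necessity follows from Lemma~\ref{lem:colon}. For sufficiency, let $\p\notin\sK L$. Then $(0:_{L_\p}I)=0$ for some finitely generated $I\subseteq\p$. Hence $I$ kills no nonzero element of $L_\p\otimes M=(L\otimes M)_\p$, and so $\p\notin\sK(L\otimes M)$.
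\end{proof}

\begin{thm}\label{thm:flat}
Let $R$ be any ring, $N$ its nilradical, and $M$ an $R$-module. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $M$ is flat.
\item $M$ is tame, and $M_\p$ is flat for every $\p\in\sK N$.
\item $\sK(I\otimes M)\subseteq\sK I$ for every finitely generated ideal $I$, and $M_\p$ is flat for every $\p\in\sK N$.
\item $M$ is tame, and $\Tor_1^R(R/J,M)=0$ for every finitely generated nilpotent ideal $J$.
\item $\sK_{R[t]}(L\otimes_R M)\subseteq\sK_{R[t]}L$ for every module $L$ over the polynomial ring $R[t]$.
\end{enumerate}
Moreover, $M$ is faithfully flat if and only if $\sK(L\otimes M)=\sK L$ for all $R$-modules $L$ and $M_\p$ is flat for every $\p\in\sK N$.
\end{thm}

\begin{proof}
Condition (a) implies all the others by Proposition~\ref{pr:known}(\ref{k:flat}), which for (e) we apply to the flat $R[t]$-module $M[t]$. Clearly (b) implies (c). For the remaining implications, fix a finitely generated ideal $I$ and put
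\[
T=\ker(I\otimes M\to M)=\Tor_1^R(R/I,M).
\]
Note that $IT=0$. By \cite[Theorem 7.8]{Mats}, it suffices in each case to show that $T=0$.

(c) $\implies$ (a): If $T\neq0$, choose $\p\in\sK T$. Then $T_\p\neq0$ and $I\subseteq\p$. Also $\p\in\sK(I\otimes M)\subseteq\sK I$, so $\p\in\sK(0:_II)$ by Lemma~\ref{lem:colon}. The ideal $(0:_II)$ has square zero, so it lies in $N$. Hence $\p\in\sK N$, and $M_\p$ is flat. This forces $T_\p=0$, a contradiction.

(d) $\implies$ (a): Let $J=\bigcup_n(0:_II^n)$. Every element of $J$ is nilpotent, so $J$ is a directed union of finitely generated nilpotent ideals. Therefore $J\otimes M\to M$ is injective. Since $I$ is finitely generated, $(0:_{I/J}I)=0$. By Lemma~\ref{lem:tame}, $I$ kills no nonzero element of $(I/J)\otimes M$. Thus each $z\in T$ maps to zero in $(I/J)\otimes M$, and so is the image of some $z'\in J\otimes M$. As $z'$ maps to zero in $M$, we get $z'=0$ and $z=0$.

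(e) $\implies$ (a): Let $L=I\oplus Rt\oplus Rt^2\oplus\cdots$, an ideal of $R[t]$. Since $t$ is a nonzerodivisor on $L$, Lemma~\ref{lem:colon} shows that it is a nonzerodivisor on
\[
L\otimes_RM=(I\otimes M)\oplus Mt\oplus Mt^2\oplus\cdots.
\]
Multiplication by $t$ on the first summand is the natural map $I\otimes M\to M$. Hence $T=0$.

In the last statement, necessity is again Proposition~\ref{pr:known}(\ref{k:flat}). Conversely, the stated conditions give (b), so $M$ is flat. They also give $L\otimes M\neq0$ whenever $L\neq0$.
\end{proof}

\begin{rmk}
Every $\p\in\sK N$ consists of zerodivisors, so $R_\p$ is a localization of $Q$. Thus Theorem~\ref{thm:flat} contains Theorem~\ref{thm:ES}. The gain can be large. The ring in \cite[Example 6.2]{ES14} is reduced and local of dimension one, and it equals its total quotient ring. For that ring Theorem~\ref{thm:ES} gives no way to prove flatness, while the hypothesis on $\sK N$ in Theorem~\ref{thm:flat} is vacuous.
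\end{rmk}

To see how much of this hypothesis is needed, we construct tame modules that are not flat.

\begin{lemma}\label{lem:nonflat}
Let $\p\in\Spec R$, let $F$ be a flat $R_\p$-module, and let $z\in F$. Suppose that $\ann_{R_\p}z$ is nonzero and has radical $\p R_\p$. Then $M=F/R_\p z$ is a tame $R$-module that is not flat, although $M_\q$ is flat for every prime $\q\not\supseteq\p$.
\end{lemma}

\begin{proof}
If $M$ were flat, then $R_\p z$ would be a nonzero cyclic flat module over the local ring $R_\p$. It would then be free, which it is not. If $\q\not\supseteq\p$, a power of an element of $\p\setminus\q$ kills $R_\p z$, so $M_\q=F_\q$ is flat.

To prove tameness we use Lemma~\ref{lem:tame}. Let $I$ be finitely generated with $(0:_LI)=0$. If $I\not\subseteq\p$, then some element of $I$ acts invertibly on $L\otimes M$, and we are done. Otherwise $I^nz=0$ for some $n$. Flatness gives $(0:_{L\otimes F}I)=(0:_LI)\otimes F=0$. The image of $L\otimes R_\p z$ in $L\otimes F$ is killed by $I^n$, so it is zero. Thus $L\otimes M\cong L\otimes F$, and $(0:_{L\otimes M}I)=0$.
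\end{proof}

Call $X\subseteq\Spec R$ a \emph{test set} if every tame module $M$ with $M_\q$ flat for all $\q\in X$ is flat.

\begin{thm}\label{thm:test}
Let $N$ be the nilradical of $R$, and let $X\subseteq\Spec R$.
\begin{enumerate}[label=(\roman*)]
\item If each $\p\in\sK N$ is contained in a member of $X$, then $X$ is a test set.
\item Let $X$ be a test set and $\p\in\sK N$. If $\p\in\wAss N$, or if $R_\p$ is coherent, then $\p$ is contained in a member of $X$.
\end{enumerate}
In particular, if $R$ is coherent or T-finite, then the converse of \textup{(i)} holds.
\end{thm}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:flat}. For (ii), it is enough to find $F$ and $z$ as in Lemma~\ref{lem:nonflat}.

If $\p$ is minimal over $\ann a$ with $a\in N$, take $F=R_\p$ and $z=a/1$. The annihilator of $z$ has radical $\p R_\p$, and it is nonzero because $z$ is nilpotent.

Now suppose that $R_\p$ is coherent. Let $\Lambda$ be the directed set of finitely generated ideals contained in $\p$. For each $I\in\Lambda$, choose a nonzero $z_I\in R_\p$ killed by $I$. Put
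\[
F=\varinjlim_{I\in\Lambda}\ \prod_{I'\in\Lambda,\ I'\supseteq I}R_\p,
\]
where the transition maps are the projections. Products of flat modules over a coherent ring are flat \cite[Theorem 2.1]{Chase}, so $F$ is flat. Let $z\in F$ be the class of $(z_{I'})_{I'}$. It is nonzero, since none of its components vanishes. Each $x\in\p$ kills the components with $x\in I'$, so $xz=0$. Thus $\ann_{R_\p}z=\p R_\p$, which is nonzero because it contains $N_\p$.

The last statement follows from (ii), since coherence passes to localizations and Remark~\ref{rmk:weak} applies to T-finite rings.
\end{proof}

\begin{cor}\label{cor:reduced}
The following are equivalent for a ring $R$:
\begin{enumerate}[label=(\alph*)]
\item $R$ is reduced.
\item Every tame $R$-module is flat.
\item Every $R$-module $M$ such that $\sK(L\otimes M)=\sK L$ for all $L$ is faithfully flat.
\end{enumerate}
\end{cor}

\begin{proof}
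Theorem~\ref{thm:flat} shows that (a) implies (b) and (c). If $R$ is not reduced, then $\wAss N\neq\emptyset$, so the empty set is not a test set by Theorem~\ref{thm:test}(ii). That is, some tame module $M$ is not flat. Then $M\oplus R$ is not flat either, while $\sK(L\otimes(M\oplus R))=\sK(L\otimes M)\cup\sK L=\sK L$ for all $L$.
\end{proof}

\section{T-finite primes and change of rings}\label{sec:bc}

For ordinary associated primes, the analogue of \eqref{eq:bc} holds whenever $R$ is Noetherian \cite[Chapter IV, \S2, no.~6]{Bour}. For finite modules over Noetherian local rings, it is accompanied by an additive formula for depth \cite[Theorem 23.3]{Mats}. In this section we determine the base rings over which the corresponding statements hold for strong Krull primes and for arbitrary modules.

For a cochain complex $C$, let $\inf C$ be the least $i$ with $H^i(C)\neq0$, and put $\inf C=\infty$ if $C$ is exact. For a finite sequence $\bx$ in $R$, let $K(\bx;L)$ be the Koszul cochain complex, indexed so that $H^0=(0:_L(\bx))$. Its cohomology is killed by $(\bx)$. The number $\inf K(\bx;L)$ depends only on the ideal $(\bx)$ and does not decrease when this ideal grows \cite[\S9.1]{BH}. When $(R,\m)$ is local, we set
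\[
\depth_RL=\sup\{\inf K(\bx;L)\mid \bx\text{ is a finite sequence in }\m\}.
\]
This is the usual Koszul extension of depth to arbitrary rings and modules. Observe that $\depth_RL=0$ if and only if $\m\in\sK L$.

The following lemma adapts a familiar Noetherian argument with complexes (compare \cite{Iy}). The chains of Lemma~\ref{lem:socle} take the place of composition series.

\begin{lemma}\label{lem:inf}
Let $(R,\m,k)$ be local, with $\m/I$ T-nilpotent in $R/I$. Let $A$ be a bounded complex whose cohomology is killed by $I$, and let $C$ be a bounded complex of flat modules. Then
\[
\inf(A\otimes C)=\inf A+\inf(k\otimes C).
\]
\end{lemma}

\begin{proof}
Put $e=\inf(k\otimes C)$. The functor $-\otimes C$ preserves short exact sequences, direct limits and quasi-isomorphisms.

First let $T$ be a module killed by $I$. Transfinite induction along the chain of Lemma~\ref{lem:socle} shows that $H^i(T\otimes C)=0$ for all $i<e$. If $T\neq0$ and $e<\infty$, choose an exact sequence $0\to k\to T\to T'\to0$. Since $H^{e-1}(T'\otimes C)=0$, the nonzero module $H^e(k\otimes C)$ embeds in $H^e(T\otimes C)$. Thus $\inf(T\otimes C)=e$ whenever $T\neq0$.

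We now use induction on the number of nonzero cohomology modules of $A$. If $A$ is exact, then so is $A\otimes C$. Otherwise let $d=\inf A$, let $A'$ be the subcomplex
\[
\cdots\to A^{d-1}\to\ker(A^d\to A^{d+1})\to0,
\]
and let $A''=A/A'$. The complex $A'$ is quasi-isomorphic to $H^d(A)$ placed in degree $d$, so $\inf(A'\otimes C)=d+e$. The cohomology of $A''$ is that of $A$ in degrees greater than $d$, and is zero elsewhere. By induction, $\inf(A''\otimes C)\geq d+e+1$. The long exact sequence now gives $H^i(A'\otimes C)\cong H^i(A\otimes C)$ for all integers $i\leq d+e$, and the result follows.
\end{proof}

\begin{thm}\label{thm:bc}
Let $R$ be a ring and $\p\in\Spec R$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\p$ is T-finite.
\item For every ring map $\phi\colon R\to S$, every $P\in\Spec S$ lying over $\p$, every $R$-module $L$ and every $R$-flat $S$-module $M$,
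\[
\depth_{S_P}(L\otimes M)_P=\depth_{R_\p}L_\p+\depth_{S_P}(M/\p M)_P.
\]
\item For all $\phi$, $P$, $L$ and $M$ as in \textup{(b)},
\[
P\in\sK_S(L\otimes M)\iff\p\in\sK_RL\ \text{ and }\ P\in\sK_S(M/\p M).
\]
\item The equivalence in \textup{(c)} holds whenever $\phi$ is the identity map of $R$.
\item The equivalence in \textup{(c)} holds whenever $M=S$ and $S$ is free as an $R$-module.
\end{enumerate}
\end{thm}

\begin{proof}
(a) $\implies$ (b): We have $(L\otimes M)_P=L_\p\otimes_{R_\p}M_P$, and $M_P$ is flat over $R_\p$. So we may assume that $\phi\colon(R,\p)\to(S,P)$ is a local map. Choose a finitely generated ideal $I\subseteq\p$ with $\p/I$ T-nilpotent. Let $\bx$ be a finite sequence in $\p$ with $I\subseteq(\bx)$, and let $\by$ be any finite sequence in $P$. Then
\[
K(\phi(\bx),\by;L\otimes M)\cong K(\bx;L)\otimes_RK(\by;M).
\]
The cohomology of the first factor is killed by $I$, and the second factor is a bounded complex of flat $R$-modules. By Lemma~\ref{lem:inf},
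\[
\inf K(\phi(\bx),\by;L\otimes M)=\inf K(\bx;L)+\inf K(\by;M/\p M).
\]
The ideals $(\bx)$ are cofinal among the finitely generated subideals of $\p$, and the ideals $(\phi(\bx),\by)$ are cofinal among those of $P$. Since $\bx$ and $\by$ vary independently, taking suprema gives (b).

Next, (b) implies (c) by Proposition~\ref{pr:known}(\ref{k:local}), since a sum of two depths is zero exactly when both are zero. Clearly (c) implies (d) and (e).

It remains to show that if $\p$ is not T-finite, then both (d) and (e) fail. Let $\Lambda$ be the set of finitely generated ideals contained in $\p$. For each $I\in\Lambda$, there is a sequence in $\p R_\p$ none of whose initial products lies in $IR_\p$. Clearing denominators, we obtain $a_{I,1},a_{I,2},\ldots\in\p$ such that the products $b_{I,n}=a_{I,1}\cdots a_{I,n}$ satisfy
\[
(I:_Rb_{I,n})\subseteq\p\qquad\text{for all }n\geq0,
\]
where $b_{I,0}=1$. Let $E$ be the free $R$-module with basis $\{e_{I,n}\mid I\in\Lambda,\ n\geq0\}$. Make it a module over the polynomial ring $R[u]$ by setting
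\[
ue_{I,n}=a_{I,n+1}e_{I,n+1}.
\]
Then $uE\subseteq\p E$ and $u^ne_{I,0}=b_{I,n}e_{I,n}$. Let $L=\bigoplus_{I\in\Lambda}R/I$, write $1_I$ for the standard generator of the summand $R/I$, and put $w_I=1_I\otimes e_{I,0}\in L\otimes E$. A polynomial $\sum_nr_nu^n$ kills $w_I$ if and only if $r_nb_{I,n}\in I$ for all $n$. Therefore
\begin{equation}\label{eq:ann}
IR[u]\subseteq\ann_{R[u]}w_I\subseteq\p R[u].
\end{equation}

To see that (d) fails, let $M=E[u^{-1}]$. This is a direct limit of free $R$-modules, so it is flat. (It is a direct sum of the flat modules used by Bass in \cite[\S1]{Bass}.) We have $L\otimes M=(L\otimes E)[u^{-1}]$. By \eqref{eq:ann}, the annihilator in $R$ of $w_I/1$ lies between $I$ and $\p$. Hence $\p\in\sK(L\otimes M)$. But $M=uM\subseteq\p M$, so $\sK(M/\p M)=\emptyset$.

To see that (e) fails, let a second variable $t$ act on $E$ as zero, and form the idealization $S=R[u,t]\ltimes E$. This algebra is free over $R$. The ideal
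\[
P=(\p,t)R[u,t]\ltimes E
\]
is a prime lying over $\p$, with $S/P=(R/\p)[u]$. Regard $w_I$ as an element of $L\otimes S$. It is killed by $t$ and by $0\ltimes E$, so \eqref{eq:ann} gives
\[
(I,t)R[u,t]\ltimes E\ \subseteq\ \ann_Sw_I\ \subseteq\ P.
\]
Every finitely generated subideal of $P$ lies in one of the ideals on the left. Thus $P\in\sK_S(L\otimes S)$. On the other hand, $S/\p S=(R/\p)[u,t]\ltimes(E/\p E)$. Any element of this ring that is killed by $t$ lies in $E/\p E$, and so is killed by $u$. Since $t\in P$ and $u\notin P$, we conclude that $P\notin\sK_S(S/\p S)$.
\end{proof}

\begin{cor}\label{cor:bc}
A ring $R$ is T-finite if and only if \eqref{eq:bc} holds for every ring map $R\to S$, every $R$-module $L$ and every $R$-flat $S$-module $M$. In particular, \eqref{eq:bc} always holds when $R$ is Noetherian.
\end{cor}

\begin{proof}
By Proposition~\ref{pr:known}(\ref{k:contract}) and (\ref{k:flat}), every prime in $\sK_S(M/\q M)$ lies over $\q$. So a prime $P$ lying over $\p$ belongs to the right side of \eqref{eq:bc} exactly when $\p\in\sK_RL$ and $P\in\sK_S(M/\p M)$. Now apply Theorem~\ref{thm:bc} to each $\p$.
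\end{proof}

\section{Strong Krull primes and weak content algebras}\label{sec:content}

When $R$ is not T-finite, Theorem~\ref{thm:bc}(e) shows that \eqref{eq:bc} fails for some free $R$-algebra $M=S$. We now show that it does hold for such an algebra if primes extend to primes. The natural setting is the content theory of Ohm and Rush.

\begin{defn}[\cite{OR,Rush,ES16}]
Let $S$ be an $R$-algebra. The \emph{content} $c(f)$ of $f\in S$ is the intersection of the ideals $\ia$ of $R$ with $f\in\ia S$. The algebra is \emph{Ohm-Rush} if $f\in c(f)S$ for all $f$. An Ohm-Rush algebra is
\begin{itemize}
\item a \emph{weak content algebra} if for each $\p\in\Spec R$, the ideal $\p S$ is either prime or equal to $S$ (this is equivalent to the original definition, by \cite[Theorem 1.2]{Rush});
\item a \emph{semicontent algebra} if it is faithfully flat, and $c(fg)_W=c(g)_W$ whenever $f,g\in S$ and $W\subseteq R$ is a multiplicative set with $c(f)_W=R_W$;
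\item a \emph{content algebra} if it is faithfully flat, and for all $f,g\in S$ there is an $n$ with $c(f)^{n+1}c(g)=c(f)^nc(fg)$.
\end{itemize}
\end{defn}

Content algebras are semicontent, and semicontent algebras are weak content algebras \cite[Proposition 2.6]{ES16}. In an Ohm-Rush algebra, $c(f)$ is finitely generated, and $f\in\ia S$ if and only if $c(f)\subseteq\ia$. If $S$ is flat and Ohm-Rush over $R$, then $S_\p=S\otimes R_\p$ is Ohm-Rush over $R_\p$, and the content of $g/1$ is $c(g)_\p$ \cite[Theorem 3.1]{OR}.

The first step in the next proof belongs to the known local theory of flat Ohm-Rush modules; compare \cite{OR} and \cite[\S3.4]{DET}.

\begin{lemma}\label{lem:content}
Let $(R,\m)$ be local and let $S$ be a flat Ohm-Rush $R$-algebra. Suppose that $f\in S$ is a nonzerodivisor on $S/\m S$. Then $c(fg)=c(g)$ for all $g\in S$, and $f$ is a nonzerodivisor on $L\otimes S$ for every $R$-module $L$.
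\end{lemma}

\begin{proof}
Let $c_1,\dots,c_n$ be a minimal generating set of $c(g)$, and write $g=\sum_ic_ig_i$ with $g_i\in S$. We claim that the $g_i$ are linearly independent in $S/\m S$ over $R/\m$. If not, then after renumbering we have $g_n-\sum_{i<n}r_ig_i\in\m S$ for some $r_i\in R$. It follows that $g\in\ia S$, where
\[
\ia=(c_1+r_1c_n,\dots,c_{n-1}+r_{n-1}c_n)+c_n\m\subseteq c(g).
\]
Hence $\ia=c(g)$. But the image of $\ia$ in $c(g)/\m c(g)$ has dimension less than $n$. This proves the claim.

By the hypothesis on $f$, the elements $fg_i$ are also linearly independent in $S/\m S$. Put $\ib=c(fg)$, so that $\ib\subseteq c(g)$. To prove equality, we may assume that $\ib\neq R$. In a flat module over a local ring, elements that are linearly independent modulo the maximal ideal are linearly independent \cite[Theorem 7.10]{Mats}. Thus the $fg_i$ are linearly independent in $S/\ib S$ over $R/\ib$. Since $\sum_ic_ifg_i=fg\in\ib S$, every $c_i$ lies in $\ib$. So $c(fg)=c(g)$.

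Consequently, for any ideal $\ia$, if $fg\in\ia S$ then $g\in\ia S$. This is the second assertion for cyclic $L$. A finitely generated $L$ has a finite filtration with cyclic quotients, so the assertion extends to it by flatness. The general case follows by taking direct limits.
\end{proof}

\begin{thm}\label{thm:content}
Let $R$ be any ring and $S$ a flat Ohm-Rush $R$-algebra. Then $S$ is a weak content algebra if and only if
\[
\sK_S(L\otimes S)=\{\p S\mid\p\in\sK_RL,\ \p S\neq S\}
\]
for every $R$-module $L$. In that case \eqref{eq:bc} holds for $M=S$ and all $L$.
\end{thm}

\begin{proof}
Suppose that $S$ is a weak content algebra. The right side above is then the right side of \eqref{eq:bc} for $M=S$, so by Proposition~\ref{pr:known}(\ref{k:oneway}) we need only prove ``$\subseteq$''. Let $P\in\sK_S(L\otimes S)$ lie over $\p$. Then $\p\in\sK_RL$ by Proposition~\ref{pr:known}(\ref{k:contract}) and (\ref{k:flat}). Also, $\p S\subseteq P$ is a prime lying over $\p$. Suppose there is an $f\in P\setminus\p S$. It is a nonzero element of the domain $S_\p/\p S_\p$. By Lemma~\ref{lem:content}, it is a nonzerodivisor on $(L\otimes S)_\p$, and hence on $(L\otimes S)_P$. This contradicts Proposition~\ref{pr:known}(\ref{k:local}). Thus $P=\p S$.

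Conversely, assume the formula, and let $\p$ be a prime with $\p S\neq S$. Taking $L=R/\p$ gives $\sK_S(S/\p S)=\{\p S\}$, so $\p S$ is prime.
\end{proof}

Epstein and Shapiro derived the Noetherian case of the next result from their base change theorem \cite[Corollary 4.3]{ES19}.

\begin{cor}\label{cor:semi}
Over any ring, a faithfully flat weak content algebra is semicontent.
\end{cor}

\begin{proof}
Suppose that $c(f)_W=R_W$, and let $\p$ be a prime disjoint from $W$. Then $c(f)\not\subseteq\p$, so $f$ is not in $\p S$, which is a prime lying over $\p$. Lemma~\ref{lem:content}, applied to $R_\p\to S_\p$, gives $c(fg)_\p=c(g)_\p$. As this holds for all such $\p$, we have $c(fg)_W=c(g)_W$.
\end{proof}

\section{Some limiting examples}\label{sec:ex}

Our first example shows that Theorem~\ref{thm:test} does not describe the test sets of every ring. We do not have a description in full generality.

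\begin{example}
Let $A=k[x_1,x_2,\dots]$ with $k$ a field, and put $\p_i=(x_1,\dots,x_i)$. Let $N=\bigoplus_{i\geq1}A/\p_i$ and $R=A\ltimes N$. Then $N$ is the nilradical of $R$, and $N=\bigoplus_iR/P_i$, where $P_i=\p_i\ltimes N$. The prime $\bigcup_iP_i$ belongs to $\sK N$ and lies in no $P_i$.

Nevertheless, $\{P_i\mid i\geq1\}$ is a test set. Let $M$ be tame with every $M_{P_i}$ flat, and let $J\subseteq N$ be a finitely generated ideal. Then $J\subseteq\bigoplus_{i\leq n}R/P_i$ for some $n$. The module $T=\Tor_1^R(R/J,M)$ embeds in $J\otimes M$, so $\sK T\subseteq\sK J\subseteq\{P_1,\dots,P_n\}$. Since every $T_{P_i}$ is zero, $T=0$. Hence $M$ is flat by Theorem~\ref{thm:flat}(d).
\end{example}

One containment in \eqref{eq:bc} holds over every ring, so one might expect the same of one inequality in the depth formula. This is not so.

\begin{example}
We use the flat extension $(R,\m)\subset(S,\n)$ of valuation domains from \cite[Example 4.2]{ES14}. The value groups are $\mathbb Q$ and $\mathbb Q\oplus\mathbb Q$, and $\q=\m S$ is the height one prime of $S$. Since $S/\q$ is a valuation domain that is not a field, $\depth_S(S/\m S)=1$. Fix $0\neq a\in\m$. The $R$-modules $R/aR$ and $\m/a\m$ are nonzero and supported only at $\m$, so both have depth zero. For either choice of $L$, with $M=S$, the right side of the depth formula is therefore $1$.

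For $L=R/aR$ the left side is $0$, because $\n\in\sK_S(S/aS)$, as shown in the cited example. For $L=\m/a\m$ we have $L\otimes S=\q/a\q$. Any element of $\n\setminus\q$ acts bijectively on $\q$, and hence on $\q/a\q$. So the left side is $\infty$.

The same ring shows that INC does not suffice for \eqref{eq:bc}, even for cyclic $L$. Take $\phi$ to be the identity of $R$, with $L=R/aR$ and $M=\m$. The left side of \eqref{eq:bc} is $\{\m\}$, and the right side is empty since $\m=\m^2$. Thus the Noetherian hypothesis in \cite[Theorem 4.7]{ES14}, which is absent from the INC case of the restatement in \cite[Proposition 4.1(2)]{ES19}, cannot simply be omitted.
\end{example}

Finally, Theorem~\ref{thm:content} applies to faithfully flat algebras that are not content algebras, and Corollary~\ref{cor:semi} cannot be strengthened from ``semicontent'' to ``content''. Whether such algebras exist is also recorded as open in \cite{Ep}.

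\begin{example}
Let $R$ be the localization of $\mathbb R[x,y]/(x^2+y^2-x^3)$ at $(x,y)$, with maximal ideal $\m$. Let $S=R\otimes_{\mathbb R}\mathbb C=R\oplus Ri$. Being free, $S$ is faithfully flat and Ohm-Rush, with $c(a+bi)=(a,b)$. Since $x^3-x^2$ is not a square in $\mathbb C[x]$, the ring $S$ is a domain. Also $S/\m S=\mathbb C$. The only primes of $R$ are $0$ and $\m$, so $S$ is a weak content algebra, and hence semicontent.

Now let $f=x+yi$ and $g=x-yi$. Then $c(f)=c(g)=\m$ and $c(fg)=x^3R$. For every $n$,
\[
c(f)^nc(fg)\subseteq\m^{n+3}\subsetneq\m^{n+2}=c(f)^{n+1}c(g),
\]
where the strict containment follows from Nakayama's lemma. Thus $S$ is not a content algebra.
\end{example}

\end{document}
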